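\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}{Example}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\E}{\mathbb E}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\dF}{\frac{\delta F}{\delta m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Optimal rates of uniform-in-time propagation of chaos\\
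for mean field Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of uniform-in-time propagation of chaos for the mean field
Langevin dynamics with a functionally convex energy and a sub-Gaussian initial
law. The interaction may be arbitrarily strong. Under the hypotheses of Chen, Ren
and Wang on the energy, the density of the $N$-particle law relative to the
tensorized mean field flow is bounded in some $L^p$, $p>1$, uniformly in time and
in $N$. The error on $k$ particles is then $O(k/N)$ in relative entropy and in
squared Wasserstein distance. If the second derivative of the energy is Lipschitz
in the measure, as it is for two-body energies, the error is $O(k^2/N^2)$. This
answers a question of Arnese and Lacker. Both rates are optimal for every $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

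\subsection{Preview of main results}

Given an energy $F:\mathcal P_2(\R^d)\to\R$ with intrinsic derivative $D_mF$,
consider the mean field Langevin (MFL) dynamics
\begin{equation}\label{eq:mf}
\dd Y_t=-D_mF(m_t,Y_t)\dd t+\sqrt2\dd W_t,\qquad m_t=\Law(Y_t),
\end{equation}
and its approximation by $N$ particles,
\begin{equation}\label{eq:ps}
\dd X^i_t=-D_mF(\mu_{\bX_t},X^i_t)\dd t+\sqrt2\dd W^i_t,\qquad
\mu_{\bX_t}=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad \bX_0\sim m_0^{\otimes N}.
\end{equation}
Write $m^{N,k}_t=\Law(X^1_t,\dots,X^k_t)$ and $m^N_t=m^{N,N}_t$. We measure the
error on $k$ particles by
\[
\mathcal D^{N,k}_t=H(m^{N,k}_t|m_t^{\otimes k})+W_2^2(m^{N,k}_t,m_t^{\otimes k}).
\]
We adopt the setting of Chen, Ren and Wang \cite{CRW}: the energy is convex along
mixtures, $D_mF$ is Lipschitz, and the measures proportional to
$\exp(-\dF(m,\cdot))$ satisfy a uniform logarithmic Sobolev inequality (LSI).
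Under some further conditions, their Theorem~2.7 and Corollary~2.8 give
\[
\sup_{t\geq0}\frac1N\mathcal D^{N,N}_t\leq\frac C{N^\kappa},
\]
with an exponent $\kappa\leq1/(d\vee4)$ that also deteriorates with the LSI
constant. For sub-Gaussian $m_0$ we prove the following.
\begin{itemize}
\item One can take $\kappa=1$. More precisely,
$\sup_t\mathcal D^{N,k}_t\leq Ck/N$, and $\dd m^N_t/\dd m_t^{\otimes N}$ is
bounded in $L^p(m_t^{\otimes N})$ for some $p>1$, uniformly in $t$ and $N$.
\item If the second derivative of $F$ is Lipschitz in the measure, then
$\sup_t\mathcal D^{N,k}_t\leq Ck^2/N^2$.
\item Each rate is attained in its class, for all $1\leq k\leq N$. In particular,
the rate $k^2/N^2$ is false under the hypotheses of \cite{CRW} alone.
\end{itemize}
We also show that no fixed polynomial moment of $m_0$ can replace the Gaussian
moment in the Wasserstein part of the first statement.

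\subsection{Related works}

\paragraph{Functionally convex energies.}
Convergence of \eqref{eq:mf} to its equilibrium $m_\infty$ was proved in
\cite{HRSS}, and with an exponential rate in \cite{NWS,Chizat}. The long-time
estimate of \cite{CRW} for the particle system was later refined in
\cite{Nitanda} and upgraded, under additional assumptions, to a uniform-in-$N$
LSI in \cite{WangLSI,CNZ}. These results compare the particles with an
equilibrium. They lead to $\mathcal D^{N,N}_t\leq C(1+Ne^{-ct})$, which misses
the right order when $1\ll t\ll\log N$.

For smooth observables, time-uniform errors of order $1/N$ were obtained by
Delarue and Tse \cite{DT} on the torus, and by Suzuki, Nitanda and Wu \cite{SNW}
under super-quadratic confinement. The result closest to our first theorem is due
to S.~Wang \cite{WangLarge}. Using the modulated free energy, he obtains
generation of chaos at the optimal global order for a class of regular two-body
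interactions, which need not be convex. Our first theorem requires neither a
two-body structure nor a second derivative in the measure, and it controls an
$L^p$ norm of the density.

\paragraph{Sharp local rates.}
Lacker \cite{Lacker} discovered the rate $k^2/N^2$ for two-body interactions on
bounded time intervals, by means of a hierarchy of relative entropies. Lacker and
Le Flem \cite{LLF} made it uniform in time for small interactions; see also
\cite{MRW}. Arnese and Lacker \cite{AL} treated drifts that are nonlinear in the
measure and have six bounded derivatives, starting from a sub-Gaussian law. Their
time-uniform result needs strong displacement convexity and a small interaction.
They leave the functionally convex case as an open problem, and
Theorem~\ref{thm:local} solves it. At equilibrium, Ren and Wang \cite{RW} had
already obtained the sharp rate for two-body energies without smallness, and
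Zhang \cite{Zhang} has sharp estimates in R\'enyi divergence.

\subsection{Main contributions}

\paragraph{Global estimate.}
Convexity implies that the squared error on the drift, in supremum norm, is
dominated by an energy (Lemma~\ref{lem:coco}). This energy is dissipated by a
truncated $H^{-1}(m_\infty)$ norm of $\mu_{\bX_t}-m_t$. We add this norm to the
relative entropy, and absorb the truncation error in the Fisher information by
the componentwise argument of \cite{CRW}. Running the computation under tilted
laws gives the $L^p$ bound. By H\"older's inequality, moment estimates for
independent samples then carry over to the particle system, uniformly in time.

\paragraph{Local estimate.}
As in \cite{Lacker}, we condition on the paths of $k$ particles, and as in
\cite{AL}, we linearize the drift around $m_t$. We then use the equation of
nonlinear filtering in place of the entropy hierarchy. The conditional mean of
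$\mu_{\bX_t}-m_t$ solves a linearized equation with a forcing of size
$\sqrt k/N$. Convexity makes this equation stable at any interaction strength, a
mechanism that \cite{DT} exploits on the torus.

\subsection{Notations}

We write $\la f,m\ra=\int f\dd m$. The symbols $H(\cdot|\cdot)$, $I(\cdot|\cdot)$
and $W_p$ denote the relative entropy, the relative Fisher information and the
Wasserstein distances. We set
$\Ent_mf=\la f\log f,m\ra-\la f,m\ra\log\la f,m\ra$ and
$\|f\|_{W^{1,q}(m)}=\|f\|_{L^q(m)}+\|\nabla f\|_{L^q(m)}$. The notation $\|f\|_q$
is reserved for $L^q(m_\infty)$, and $\|\xi\|_{L^q}$ for random variables. Unless
stated otherwise, $c$ and $C$ are positive constants that may change from line to
line. They depend on $F$, $m_0$ and the integrability exponents in use, but never
on $t$, $N$ or $k$.

\paragraph{Organization of paper.}
Section~\ref{sec:main} states the results and Section~\ref{sec:app} gives
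examples. Section~\ref{sec:mf} studies the mean field flow, and
Section~\ref{sec:ps} proves the two theorems. The counterexample with polynomial
tails is in Appendix~\ref{sec:tails}.

\section{Main results}\label{sec:main}

\paragraph{Assumptions.}
The energy $F$ has a linear derivative $\dF(m,x)$ that is $C^1$ in $x$, and
$D_mF=\nabla_x\dF$. There are $M,L,\rho>0$ such that, for all
$m,m'\in\mathcal P_2(\R^d)$, $x,x'\in\R^d$, $s\in[0,1]$ and $f\in C^1_b(\R^d)$,
\begin{gather}
F\bigl((1-s)m+sm'\bigr)\leq(1-s)F(m)+sF(m'),\label{eq:convex}\\
|D_mF(m,x)-D_mF(m',x')|\leq MW_1(m,m')+L|x-x'|,\label{eq:lip}\\
\rho\Ent_{\hat m}f^2\leq\la|\nabla f|^2,\hat m\ra,\label{eq:lsi}
\end{gather}
where $\hat m$ is the probability measure proportional to $\exp(-\dF(m,x))\dd x$.
These are the standing hypotheses of \cite{CRW}. The initial law satisfies
\begin{equation}\label{eq:init}
\la e^{a|x|^2},m_0\ra<\infty\quad\text{for some }a>0.
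\end{equation}

For the second theorem only, we assume that $F$ has a second linear derivative in
the following sense. There is a kernel $K(m;x,y)$, symmetric and $C^1$ in
$(x,y)$, with $\nabla_xK$ Lipschitz in $y$, and a constant $M'$ such that
\begin{equation}\label{eq:second}
\begin{gathered}
D_mF(m',x)-D_mF(m,x)=\int_0^1
\bigl\la\nabla_xK\bigl((1-s)m+sm';x,\cdot\bigr),m'-m\bigr\ra\dd s,\\
\Lip\bigl(\nabla_xK(m;x,\cdot)-\nabla_xK(m';x,\cdot)\bigr)\leq M'W_1(m,m')
\end{gathered}
\end{equation}
for all $m$, $m'$ and $x$.

\paragraph{Statement of main results.}
A subscript $[0,T]$ indicates the law of the path on that interval.

\begin{thm}[Global propagation of chaos]\label{thm:global}
Assume \eqref{eq:convex}--\eqref{eq:init}. There exist $p>1$, $C$ and $N_0$,
depending only on $F$ and $m_0$, such that for all $N\geq N_0$,
\begin{equation}\label{eq:Lp}
\sup_{t\geq0}\biggl\|\frac{\dd m^N_t}{\dd m_t^{\otimes N}}
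\biggr\|_{L^p(m_t^{\otimes N})}\leq C.
\end{equation}
Moreover, for all $1\leq k\leq N$ and $T>0$,
\begin{equation}\label{eq:k/N}
\sup_{t\geq0}\mathcal D^{N,k}_t\leq C\frac kN,\qquad
H\bigl(m^{N,k}_{[0,T]}\big|m_{[0,T]}^{\otimes k}\bigr)\leq CT\frac kN.
\end{equation}
\end{thm}

\begin{thm}[Sharp local propagation of chaos]\label{thm:local}
Assume \eqref{eq:convex}--\eqref{eq:second}. There exist $C$ and $N_0$, depending
only on $F$ and $m_0$, such that for all $N\geq N_0$, $1\leq k\leq N$ and $T>0$,
\[
\sup_{t\geq0}\mathcal D^{N,k}_t\leq C\frac{k^2}{N^2},\qquad
H\bigl(m^{N,k}_{[0,T]}\big|m_{[0,T]}^{\otimes k}\bigr)\leq CT\frac{k^2}{N^2}.
\]
\end{thm}

The proofs are in Sections~\ref{sec:global} and~\ref{sec:local}. The next two
statements are proved in Section~\ref{sec:sharp} and Appendix~\ref{sec:tails}.

\begin{prop}[Optimality of the rates]\label{prop:sharp}
There is a pair $(F,m_0)$ satisfying \eqref{eq:convex}--\eqref{eq:init} for which
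$\mathcal D^{N,k}_1\geq ck/N$ whenever $1\leq k\leq N$. There is a pair
satisfying \eqref{eq:convex}--\eqref{eq:second} for which
$\mathcal D^{N,k}_1\geq ck^2/N^2$ whenever $1\leq k\leq N$. In both cases the
bound holds for each of the two terms of $\mathcal D^{N,k}_1$.
\end{prop}

\begin{prop}[Polynomial moments do not suffice]\label{prop:tails}
Let $q\geq2$ and $\varepsilon\in(0,1/2)$. There exist $F$ satisfying
\eqref{eq:convex}--\eqref{eq:lsi} and $m_0\in\mathcal P_q(\R^2)$ with a bounded
density such that, for infinitely many $N$,
\[
\sup_{t\geq0}\frac1NW_2^2(m^N_t,m_t^{\otimes N})\geq N^{-1/2-\varepsilon}.
\]
\end{prop}

\paragraph{Comments on the assumptions.}
The long-time entropy estimate in \cite[Theorem~2.7]{CRW} requires two more
bounded space derivatives of $D_mF$, and
$\dd m_0/\dd m_\infty\in L^{p_0}(m_\infty)$ for some $p_0>1$. We need neither.
The second condition implies \eqref{eq:init} by H\"older's inequality, whereas
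\eqref{eq:init} also allows Dirac masses.

The Wasserstein estimate of \cite{CRW} requires only finite entropy and a sixth
moment, so Theorem~\ref{thm:global} does not contain it. By
Proposition~\ref{prop:tails}, no exponent $\kappa>1/2$ is possible in that
generality. We do not know whether our entropy bounds persist under polynomial
moments. Finally, our constants are not explicit, because the proof uses a
spectral approximation.

\section{Applications}\label{sec:app}

\subsection{Examples of MFL dynamics}

In both examples $\lambda>0$ is arbitrary, and \eqref{eq:lsi} follows from the
Bakry--\'Emery and Holley--Stroock criteria. Theorem~\ref{thm:local} applies to
both, and to every positive multiple of $F$. After a time change, it therefore
applies at every temperature.

\begin{exm}[Two-body energies]
Let $F(m)=\frac\lambda2\la|x|^2,m\ra+\frac12\la W,m^{\otimes2}\ra$, where
$W\in C^2_b(\R^{2d})$ is a symmetric positive semidefinite kernel. Then
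\eqref{eq:second} holds with $K=W$ and $M'=0$. This covers the regularized
Coulomb system of \cite{CRW}.
\end{exm}

\begin{exm}[Two-layer neural networks]
Let $\Phi_1,\dots,\Phi_n\in C^2_b(\R^d)$ be the outputs of one neuron on $n$ data
points. Let $l_1,\dots,l_n\in C^3(\R)$ be convex, for instance square or logistic
losses. For
\[
F(m)=\frac\lambda2\la|x|^2,m\ra+\frac1n\sum_{j=1}^nl_j(\la\Phi_j,m\ra),
\]
condition \eqref{eq:second} holds with
$K(m;x,y)=\frac1n\sum_jl_j''(\la\Phi_j,m\ra)\Phi_j(x)\Phi_j(y)$. If the convex
losses only have Lipschitz derivatives, Theorem~\ref{thm:global} still applies.
\end{exm}

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

Take $d=1$, $m_0=\mathcal N(0,1)$ and $F(m)=\frac12\la x^2,m\ra+G(\la x,m\ra)$,
where $G$ is convex, $G'$ is Lipschitz and $G'(0)=0$. Each $\hat m$ is a
translate of $m_0$, so \eqref{eq:convex}--\eqref{eq:init} hold, and $m_t=m_0$ for
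all $t$. By Talagrand's inequality it suffices to bound $W_2^2$ from below. The
process $S_t=N^{-1/2}\sum_iX^i_t$ starts from $\mathcal N(0,1)$ and solves
\[
\dd S_t=-\bigl(S_t+\sqrt NG'(S_t/\sqrt N)\bigr)\dd t+\sqrt2\dd B_t
\]
for a Brownian motion $B$.

If $G(v)=(v_+)^2/2$, this equation does not depend on $N$, and
$\E S_1=-\int_0^1e^{s-1}\E(S_s)_+\dd s=:-c_0<0$. Each particle has mean
$-c_0/\sqrt N$ at time $1$. Hence
$W_2^2(m^{N,k}_1,m_0^{\otimes k})\geq c_0^2k/N$.

If $G(v)=v^2/2$, then \eqref{eq:second} holds, and we have a Gaussian example of
the kind used in \cite{Lacker}. The covariance matrix of $\bX_1$ has entries
$\delta_{ij}-c_1/N$, with $c_1=(1-e^{-4})/2$. Projecting the first $k$
coordinates on $(1,\dots,1)/\sqrt k$ gives
$W_2(m^{N,k}_1,m_0^{\otimes k})\geq1-\sqrt{1-c_1k/N}\geq c_1k/(2N)$. \qed

\section{Mean field system}\label{sec:mf}

Throughout Sections~\ref{sec:mf} and~\ref{sec:ps} we assume
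\eqref{eq:convex}--\eqref{eq:init}.

\subsection{Known estimates}

\paragraph{Convergence to equilibrium.}
We use the following facts from \cite[Theorems~2.1 and~2.6, Propositions~4.4
and~4.6]{CRW}. There is a unique $m_\infty\in\mathcal P_2(\R^d)$ with
$m_\infty=\hat m_\infty$. The law $m_t$ has a density for $t>0$, and
\begin{equation}\label{eq:crw-mf}
\rho W_2^2(m_t,m_\infty)\leq H(m_t|m_\infty)\leq Ce^{-4\rho t},\qquad t\geq1.
\end{equation}
Let $P^N_t$ be the semigroup of \eqref{eq:ps}. For
$\nu\in\mathcal P_2(\R^{dN})$ of finite entropy, set
\[
\mathcal E^N(\nu)=N\int F(\mu_\bx)\,\nu(\dd\bx)+\int\nu\log\nu
-N\Bigl(F(m_\infty)+\int m_\infty\log m_\infty\Bigr).
\]
Then, for all large $N$, all such $\nu$ and all $t\geq0$,
\begin{equation}\label{eq:crw-ps}
\mathcal E^N(\nu P^N_t)\leq e^{-2\rho t}\mathcal E^N(\nu)+C.
\end{equation}

\paragraph{Diffusions with Lipschitz drift.}
Let $P_{s,t}$ be the transition operators of a diffusion on $\R^n$ with noise
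$\sqrt2\dd W$ and a time-dependent drift that is $\Lambda$-Lipschitz in space.
For $0<t-s\leq T$,
\begin{gather}
|\nabla P_{s,t}f|\leq CP_{s,t}|\nabla f|,\qquad
|\nabla P_{s,t}f|^2\leq\frac C{t-s}P_{s,t}f^2,\label{eq:grad}\\
P_{s,t}(f^2\log f^2)-P_{s,t}f^2\log P_{s,t}f^2\leq CP_{s,t}|\nabla f|^2,
\label{eq:local-lsi}\\
(P_{s,t}f(x))^2\leq e^{C|x-y|^2/(t-s)}P_{s,t}f^2(y),\label{eq:harnack0}
\end{gather}
where $C$ depends only on $\Lambda$ and $T$, and not on $n$. See
\cite[Chapter~5]{BGL} and, for time-dependent drifts, \cite{FYWang} and
\cite[Section~2]{MRW}. Suppose the diffusion is homogeneous with invariant law
$\pi$. Apply \eqref{eq:harnack0} to $f^{r/2}$, move the exponential to the left,
and integrate against $\pi(\dd y)$. Jensen's inequality gives
\begin{equation}\label{eq:harnack}
P_{0,1}f(x)\leq\|f\|_{L^r(\pi)}
\exp\Bigl(\frac Cr\int|x-y|^2\pi(\dd y)\Bigr),\qquad f\geq0,\ r\geq2.
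\end{equation}

\paragraph{Hypercontractivity.}
Suppose in addition that $\pi$ is reversible and that
$\Ent_\pi f^2\leq A\la|\nabla f|^2,\pi\ra+B\la f^2,\pi\ra$. Let
$q-1=(p-1)e^{4t/A}$. If $p>1$, Gross's theorem states that
$\|P_{0,t}f\|_{L^q(\pi)}\leq e^B\|f\|_{L^p(\pi)}$. If $p<1$, $B=0$ and $f\geq0$,
one has the reverse inequality $\|P_{0,t}f\|_{L^q(\pi)}\geq\|f\|_{L^p(\pi)}$. See
\cite{Bakry} and \cite[Section~5.2]{BGL}. We also use freely that an LSI
tensorizes and implies Poincar\'e's inequality, Talagrand's inequality and
Gaussian concentration.

\paragraph{Entropy production.}
Let $\nu_t$ and $\nu'_t$ be continuous flows solving the Fokker--Planck equations
on $\R^n$ with noise $\sqrt2\dd W$ and respective drifts $v$ and $v'$. On
$[0,T]$, assume that both flows have bounded moments of every order, that $v'$
has uniform linear growth, and that $v\in L^r(\dd t\,\nu_t)$ for every
$r<\infty$. By \cite[Lemma~3.1]{LLF}, for $0\leq s\leq t\leq T$,
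\begin{equation}\label{eq:production}
H(\nu_t|\nu'_t)+\frac12\int_s^tI(\nu_r|\nu'_r)\dd r
\leq H(\nu_s|\nu'_s)+\frac12\int_s^t\la|v_r-v'_r|^2,\nu_r\ra\dd r.
\end{equation}

\paragraph{Independent samples.}
Let $\bY\sim m^{\otimes N}$, where $\la e^{a|x|^2},m\ra\leq A$. If
$|G(\bx)-G(\mathbf y)|\leq\frac1N\sum_i|x^i-y^i|$, then by \cite{DGW},
\begin{equation}\label{eq:conc}
\mathbb P\bigl(|G(\bY)-\E G(\bY)|>r\bigr)\leq2e^{-cNr^2},\qquad c=c(a,A).
\end{equation}
For martingale differences $\xi_i$ and $q\geq2$, Burkholder's inequality gives
\begin{equation}\label{eq:burk}
\Bigl\|\sum_i\xi_i\Bigr\|_{L^q}^2\leq C\sum_i\|\xi_i\|_{L^q}^2.
\end{equation}

\subsection{Cocoercivity and sampling error}

The first lemma is a version of the Baillon--Haddad theorem \cite{BH} for
functionals of probability measures.

\begin{lem}\label{lem:coco}
Let $m,m'\in\mathcal P_2(\R^d)$ and $\psi=\dF(m',\cdot)-\dF(m,\cdot)$. Then
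\[
(\Lip\psi)^2\leq M\la\psi,m'-m\ra.
\]
\end{lem}

\begin{proof}
Fix $x,y\in\R^d$ and $\varepsilon\in(0,1)$. For $(s,r)\in[0,1]^2$, put
\[
\mu_{s,r}=(1-\varepsilon)\bigl((1-s)m+sm'\bigr)
+\varepsilon\bigl((1-r)\delta_x+r\delta_y\bigr),\qquad f(s,r)=F(\mu_{s,r}).
\]
The function $f$ is convex, with
\[
\partial_sf=(1-\varepsilon)\Bigl\la\dF(\mu_{s,r},\cdot),m'-m\Bigr\ra,\qquad
\partial_rf=\varepsilon\Bigl\la\dF(\mu_{s,r},\cdot),\delta_y-\delta_x\Bigr\ra.
\]
By \eqref{eq:lip}, these derivatives are Lipschitz and
$\partial_{rr}f\leq\varepsilon^2M|x-y|^2$ a.e. The Hessian is symmetric and
nonnegative a.e., so
$|\partial_{sr}f|^2\leq\varepsilon^2M|x-y|^2\partial_{ss}f$. Integrating in $s$
and using the Cauchy--Schwarz inequality, we get
\[
|\partial_rf(1,r)-\partial_rf(0,r)|^2
\leq\varepsilon^2M|x-y|^2\bigl(\partial_sf(1,r)-\partial_sf(0,r)\bigr)
\]
for a.e.\ $r$, hence for all $r$. Divide by $\varepsilon^2$ and let
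$\varepsilon\to0$. The limit is
$|\psi(y)-\psi(x)|^2\leq M|x-y|^2\la\psi,m'-m\ra$.
\end{proof}

For $t\in[0,\infty]$ and $\bx\in\R^{dN}$, define
\[
\psi_t(\bx;\cdot)=\dF(\mu_\bx,\cdot)-\dF(m_t,\cdot),\qquad
\ell_t(\bx)=\Lip\psi_t(\bx;\cdot).
\]
Thus $\ell_t$ is the error on the drift in supremum norm. The direct bound
$\ell_t\leq MW_1(\mu_\bx,m_t)$ suffers from the dimension. A replace-one
argument, in the spirit of \cite{CRW,Nitanda}, avoids this loss.

\begin{lem}\label{lem:sampling}
If $\bY\sim m_t^{\otimes N}$, then
\[
\E\ell_t(\bY)^2\leq M\,\E\la\psi_t(\bY;\cdot),\mu_\bY-m_t\ra
\leq\frac{M^2\Var m_t}N.
\]
\end{lem}

\begin{proof}
The first inequality is Lemma~\ref{lem:coco}. Let $Z\sim m_t$ be independent of
$\bY$, let $\bY'=(Z,Y^2,\dots,Y^N)$, and let
$g=\psi_t(\bY;\cdot)-\psi_t(\bY';\cdot)$. Exchanging $Y^1$ and $Z$ shows that
\[
\E\la\psi_t(\bY;\cdot),\mu_\bY-m_t\ra
=\E[\psi_t(\bY;Y^1)-\psi_t(\bY;Z)]=\tfrac12\E[g(Y^1)-g(Z)].
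\]
It remains to note that $\Lip g\leq M|Y^1-Z|/N$.
\end{proof}

\subsection{Functional inequalities along the flow}

Set $V=-\log m_\infty$, $b_t=-D_mF(m_t,\cdot)$ and $\beta_t=b_t+\nabla V$. By
\eqref{eq:lip} and \eqref{eq:crw-mf}, $\sup_x|\beta_t(x)|\leq Ce^{-2\rho t}$.
From now on $P_{s,t}$ denotes the transition operators for the drift $b_t$, so
that $m_sP_{s,t}=m_t$. We write $P_t=e^{-t\mathcal A}$ for the semigroup of
$\mathcal A=-\Delta+\nabla V\cdot\nabla$, and $h_t=\dd m_t/\dd m_\infty$.

\begin{prop}\label{prop:flow}
There exist $t_*,a'>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $\|h_t\|_2+\|1/h_t\|_2\leq C$ for $t\geq t_*$, and
$\la e^{a'|x|^2},m_t\ra\leq C$ for $t\geq0$.
\item[(ii)] $H(\nu|m_t)\leq CI(\nu|m_t)$ for all $\nu$ and all $t\geq t_*$.
\item[(iii)] For $q\in[2,\infty)$, $0\leq s<t$ and Lipschitz $f$,
\[
\|P_{s,t}f-\la f,m_t\ra\|_{W^{1,q}(m_s)}\leq Ce^{-c(t-s)}\|f\|_{W^{1,q}(m_t)}.
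\]
\end{enumerate}
\end{prop}

The bounds on $h_t$ are in \cite{CRW} under stronger hypotheses. Time-uniform
LSIs are proved in \cite{MRW} for drifts that are contractive at large distances,
which we do not assume.

\begin{proof}
Let $Z$ be the diffusion with semigroup $P_t$. Let $D_{s,t}$ be the Girsanov
density that adds the drift $\beta$ on $[s,t]$. The bound on $\beta$ gives,
whatever the initial condition of $Z$,
\[
\E D_{s,t}^{\pm4}\leq C,\qquad\|D_{s,t}-1\|_{L^7}\leq Ce^{-2\rho s}.
\]

\emph{Density bounds.}
Start $Z$ from $m_0$, and let $g_t$ be the density of $Z_t$ relative to
$m_\infty$. By \eqref{eq:harnack} and \eqref{eq:init},
$\la P_1f,m_0\ra\leq C\|f\|_r$ for $r$ large. Hence $g_1\in L^{r'}(m_\infty)$ for
some $r'>1$. Since $g_t=P_{t-1}g_1$, hypercontractivity and its reverse form
(started at $p=1/2$) give $\|g_t\|_3+\|1/g_t\|_5\leq C$ for large $t$. Now
$h_t(x)=g_t(x)\E[D_{0,t}|Z_t=x]$. For $q=\pm2$, the Cauchy--Schwarz and Jensen
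inequalities yield
\[
\la h_t^q,m_\infty\ra\leq\la g_t^{2q-1},m_\infty\ra^{1/2}
\bigl(\E D_{0,t}^{2q}\bigr)^{1/2}\leq C.
\]
For large $t$, the Gaussian moment of $m_t$ follows from that of $m_\infty$ and
the bound on $\|h_t\|_2$. On a bounded time interval it follows from
$|Y_t|\leq C(1+|Y_0|+\sup_{s\leq t}|W_s|)$. This proves (i).

\emph{Contraction.}
Let $t=s+T$, with $s$ and $T$ large. H\"older's inequality gives
\[
|P_{s,t}g-P_Tg|\leq Ce^{-2\rho s}(P_T|g|^{7/6})^{6/7}.
\]
For large $T$, the operator $P_T$ is a contraction from $L^{8/7}(m_\infty)$ to
$L^{48/7}(m_\infty)$. Hypercontractivity and the spectral gap also give
$\|P_Tg-\la g,m_\infty\ra\|_8\leq Ce^{-2\rho T}\|g\|_{4/3}$. Therefore
\[
\|P_{s,t}g-\la g,m_\infty\ra\|_8\leq C(e^{-2\rho s}+e^{-2\rho T})\|g\|_{4/3}.
\]
By (i) and H\"older's inequality, $\|\cdot\|_{L^4(m_s)}\leq C\|\cdot\|_8$ and
$\|\cdot\|_{4/3}\leq C\|\cdot\|_{L^2(m_t)}$. If $\la g,m_t\ra=0$, then $P_{s,t}g$
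is centered under $m_s$, so its $L^4(m_s)$ norm is at most twice its distance to
any constant. We can thus fix $T$ such that, for all large $s$,
\begin{equation}\label{eq:contraction}
\|P_{s,t}g\|_{L^4(m_s)}\leq\tfrac12\|g\|_{L^2(m_t)}
\qquad\text{if }\la g,m_t\ra=0.
\end{equation}

\emph{Logarithmic Sobolev inequality.}
We follow an argument of Glimm \cite{Glimm}. For $g$ as above, $v=P_{s,t}g$ and
$\alpha\in\R$,
\[
\la(\alpha+v)^4,m_s\ra
\leq\alpha^4+8\alpha^2\la v^2,m_s\ra+3\la v^4,m_s\ra
\leq\bigl(\alpha^2+\la g^2,m_t\ra\bigr)^2.
\]
So $P_{s,t}$ is a contraction from $L^2(m_t)$ to $L^4(m_s)$. It is also one from
$L^1(m_t)$ to $L^1(m_s)$. By the Riesz--Thorin theorem it is a contraction from
$L^p(m_t)$ to $L^q(m_s)$ when $1/p=1-\vartheta/2$, $1/q=1-3\vartheta/4$ and
$\vartheta\in[0,1]$. Differentiating at $\vartheta=0$ gives
$\Ent_{m_s}P_{s,t}f^2\leq\frac23\Ent_{m_t}f^2$ for bounded $f$. Integrating
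\eqref{eq:local-lsi} against $m_s$, we obtain
\[
\tfrac13\Ent_{m_t}f^2\leq\Ent_{m_t}f^2-\Ent_{m_s}P_{s,t}f^2
\leq C\la|\nabla f|^2,m_t\ra.
\]
This proves (ii).

\emph{Decay.}
Let $s<t$ be arbitrary. Iterating \eqref{eq:contraction}, and using Jensen's
inequality on the remaining time intervals, we see that
$f\mapsto P_{s,t}f-\la f,m_t\ra$ has norm at most $Ce^{-c(t-s)}$ from $L^2(m_t)$
to $L^2(m_s)$. Its $L^\infty$ norm is at most $2$, so interpolation gives the
decay in $L^q$. For the gradient, use the first bound in \eqref{eq:grad} if
$t-s\leq1$. Otherwise apply the second bound on $[s,s+1]$ to
$P_{s+1,t}f-\la f,m_t\ra$.
\end{proof}

Lemma~\ref{lem:sampling}, part (i) and \eqref{eq:conc} show that
$\la e^{cN\ell_t^2},m_t^{\otimes N}\ra\leq C$ for all $t$. By the variational
formula for entropy, every probability measure $\nu$ on $\R^{dN}$ then satisfies
\begin{equation}\label{eq:ell-entropy}
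N\la\ell_t^2,\nu\ra\leq C\bigl(1+H(\nu|m_t^{\otimes N})\bigr).
\end{equation}

\subsection{Spectral approximation and linear stability}

By the LSI, the squares of the functions in the unit ball of $W^{1,2}(m_\infty)$
are uniformly integrable. With Rellich's theorem, this shows that the ball is
compact in $L^2(m_\infty)$. Hence $\mathcal A$ has an orthonormal basis of
eigenfunctions $1,\tilde e_1,\tilde e_2,\dots$, with nonzero eigenvalues
$2\rho\leq\lambda_1\leq\lambda_2\leq\cdots$ tending to infinity.

\begin{lem}\label{lem:modes}
For each $\delta>0$ there exist $n$, $t_\delta$ and
$e_1,\dots,e_n\in C_c^\infty(\R^d)$ such that
\[
\sum_{j=1}^n\|e_j-\lambda_j^{-1}\mathcal Ae_j\|_2^2\leq\delta^2,\qquad
\|\psi-\Pi_t\psi\|_2\leq\delta\Lip\psi
\]
for all $t\geq t_\delta$ and all Lipschitz $\psi$, where
\[
\Pi_t\psi=\la\psi,m_\infty\ra
+\sum_{j=1}^n\lambda_j^{-1}\la\nabla e_j\cdot\nabla\psi,m_t\ra\,e_j.
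\]
\end{lem}

\begin{proof}
With $\tilde e_j$ in place of $e_j$ and $m_\infty$ in place of $m_t$, the first
sum vanishes and $\Pi_t$ is a spectral projection. Its error is at most
$\lambda_{n+1}^{-1/2}\Lip\psi$. Choose $n$ with
$\lambda_{n+1}^{-1/2}\leq\delta/3$.

Each $\tilde e_j$ belongs to $W^{2,2}_{\rm loc}$, and $\nabla V$ has linear
growth. By cutoff and mollification, $\tilde e_j$ is therefore a limit of
$C_c^\infty$ functions in the graph norm of $\mathcal A$, which dominates the
$W^{1,2}(m_\infty)$ norm. Choose $e_j$ so close to $\tilde e_j$ that the first
inequality holds and the error grows by at most $\frac\delta3\Lip\psi$. Finally,
$m_t\to m_\infty$ in total variation. Restoring $m_t$ thus costs at most
$\frac\delta3\Lip\psi$ for large $t$.
\end{proof}

For Lipschitz $f$ and $g$, set
$\Gamma_{s,t}(f,g)=\la\nabla P_{s,t}f\cdot\nabla g,m_s\ra$. The next lemma is the
stability estimate behind Theorem~\ref{thm:local}. It uses the energy method for
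Volterra equations with kernels of positive type \cite{GLS}.

\begin{lem}\label{lem:volterra}
Let $(\chi_t)_{t>0}$ be a jointly measurable family of random Lipschitz functions
such that $y_t=\E(\Lip\chi_t)^2$ is bounded on bounded intervals. Suppose that
\begin{equation}\label{eq:volterra}
\frac{y_t}{2M}+\int_0^t\E\Gamma_{s,t}(\chi_t,\chi_s)\dd s\leq\varepsilon
\qquad\text{for all }t>0.
\end{equation}
Then $\sup_ty_t\leq C\varepsilon$, where $C$ depends only on $F$ and $m_0$.
\end{lem}

\begin{proof}
Let $\Gamma^\infty_r(f,g)=\la\nabla P_rf\cdot\nabla g,m_\infty\ra$. By
Proposition~\ref{prop:flow}(iii) and the spectral gap, there is
$\gamma\in(0,\rho/2]$ such that
\begin{equation}\label{eq:Gamma-decay}
|\Gamma_{s,t}(f,g)|+|\Gamma^\infty_{t-s}(f,g)|
\leq Ce^{-4\gamma(t-s)}\Lip f\Lip g.
\end{equation}
By Young's inequality, \eqref{eq:volterra} then implies
\begin{equation}\label{eq:crude}
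y_t\leq C\varepsilon+C\int_0^te^{-4\gamma(t-s)}y_s\dd s.
\end{equation}

Duhamel's formula reads
$P_{s,t}f-P_{t-s}f=\int_s^tP_{r-s}(\beta_r\cdot\nabla P_{r,t}f)\dd r$. With
\eqref{eq:grad}, it gives
$|\nabla P_{s,t}f-\nabla P_{t-s}f|\leq C_Te^{-2\rho s}\Lip f$ for $t-s\leq T$.
Also $m_s\to m_\infty$ in total variation. We use these two facts for
$t-s\leq T$, and \eqref{eq:Gamma-decay} for $t-s>T$, with $T$ large. We find
$s_0$ such that
\begin{equation}\label{eq:Gamma-close}
|\Gamma_{s,t}(f,g)-\Gamma^\infty_{t-s}(f,g)|
\leq\frac\gamma{8M}e^{-3\gamma(t-s)}\Lip f\Lip g,\qquad t>s\geq s_0.
\end{equation}
Gr\"onwall's lemma and \eqref{eq:crude} give $y_t\leq C\varepsilon$ for
$t\leq s_0$. For $t>s_0$, the part of the integral in \eqref{eq:volterra} over
$[0,s_0]$ is therefore bounded in absolute value by
$C\sqrt{\varepsilon y_t}\leq y_t/(8M)+C\varepsilon$. With
\eqref{eq:Gamma-close}, this gives
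\begin{equation}\label{eq:volterra2}
\frac{3y_t}{8M}+\int_{s_0}^t\E\Gamma^\infty_{t-s}(\chi_t,\chi_s)\dd s
\leq C\varepsilon+\frac\gamma{16M}\int_{s_0}^te^{-3\gamma(t-s)}(y_t+y_s)\dd s.
\end{equation}

Put $z_j(t)=e^{\gamma t}\la\chi_t\tilde e_j,m_\infty\ra$. For $\tau>s_0$,
\[
\int_{s_0}^\tau\!\int_{s_0}^te^{2\gamma t}\Gamma^\infty_{t-s}(\chi_t,\chi_s)
\dd s\dd t
=\sum_j\frac{\lambda_j}2\iint_{[s_0,\tau]^2}
e^{-(\lambda_j-\gamma)|t-s|}z_j(t)z_j(s)\dd s\dd t\geq0,
\]
because $r\mapsto e^{-(\lambda_j-\gamma)|r|}$ is of positive type. Multiply
\eqref{eq:volterra2} by $e^{2\gamma t}$ and integrate over $[s_0,\tau]$. The last
term contributes at most $\frac1{8M}\int_{s_0}^\tau e^{2\gamma t}y_t\dd t$. Hence
$\int_0^\tau e^{2\gamma t}y_t\dd t\leq C\varepsilon e^{2\gamma\tau}$. Inserting
this in \eqref{eq:crude} completes the proof.
\end{proof}

\section{Particle system}\label{sec:ps}

\subsection{Two preliminary lemmas}

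Write $w(\bx)=W_2(\mu_\bx,m_\infty)$. We first show that large values of
$w(\bX_t)$ become exponentially unlikely after a time that does not depend on
$N$. The interpretation of \eqref{eq:crw-ps} as a defective LSI is taken from
\cite{WangLSI}.

\begin{lem}\label{lem:apriori}
There is $t_0$ such that, for all $t\geq t_0$, all large $N$ and all $f\geq0$,
\begin{equation}\label{eq:apriori}
\la f,m^N_t\ra\leq C\exp(CNe^{-ct})\|f\|_{L^2(m_\infty^{\otimes N})}.
\end{equation}
Moreover, for each $\eta\in(0,1]$ there exist $\kappa>0$, $t_\eta$ and $N_\eta$
such that
\begin{equation}\label{eq:deviation}
\la(1+w^4)\1_{w>\eta},m^N_t\ra\leq Ce^{-2\kappa N},
\qquad t\geq t_\eta,\ N\geq N_\eta.
\end{equation}
\end{lem}

\begin{proof}
The reversible law of \eqref{eq:ps} is $\pi=Z_N^{-1}e^{-G}m_\infty^{\otimes N}$,
where
\[
G(\bx)=N\bigl(F(\mu_\bx)-F(m_\infty)-\la V,\mu_\bx-m_\infty\ra\bigr).
\]
By convexity, $0\leq G(\bx)\leq N\la\psi_\infty(\bx;\cdot),\mu_\bx-m_\infty\ra$.
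Lemma~\ref{lem:sampling} and Jensen's inequality give $c\leq Z_N\leq1$. In
particular $\pi\leq Cm_\infty^{\otimes N}$.

We have $\mathcal E^N(\nu)=H(\nu|\pi)-\log Z_N$. Applied to $\nu\propto f^2\pi$,
the estimate \eqref{eq:crw-ps} therefore gives
\[
\Ent_\pi P^N_1f^2\leq e^{-2\rho}\Ent_\pi f^2+C\la f^2,\pi\ra.
\]
The drift of \eqref{eq:ps} is $(L+M)$-Lipschitz on $\R^{dN}$. By
\eqref{eq:local-lsi},
$\Ent_\pi f^2\leq\Ent_\pi P^N_1f^2+C\la|\nabla f|^2,\pi\ra$. The two inequalities
combine into a defective LSI with constants independent of $N$. By Gross's
theorem, $\|P^N_tf\|_{L^r(\pi)}\leq C\|f\|_{L^2(\pi)}$ for $r=1+e^{ct}$. Now
\eqref{eq:harnack} yields
\[
\la f,m^N_{t+1}\ra=\la P^N_1P^N_tf,m_0^{\otimes N}\ra
\leq C\|f\|_{L^2(\pi)}\la e^{C(|\bx|^2+N)/r},m_0^{\otimes N}\ra.
\]
For large $r$, the last factor is at most $e^{CN/r}$, by \eqref{eq:init} and
Jensen's inequality. This proves \eqref{eq:apriori}.

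The function $w$ is $N^{-1/2}$-Lipschitz, and
$\la w,m_\infty^{\otimes N}\ra\to0$. For large $N$, Gaussian concentration thus
gives $m_\infty^{\otimes N}(w>r)\leq e^{-\rho Nr^2/4}$ for all $r\geq\eta$. The
$L^2(m_\infty^{\otimes N})$ norm of $(1+w^4)\1_{w>\eta}$ is then at most
$Ce^{-3\kappa N}$, with $\kappa=\rho\eta^2/48$. Apply \eqref{eq:apriori} with $t$
so large that $Ce^{-ct}\leq\kappa$.
\end{proof}

Next we reduce the bounds on $\mathcal D^{N,k}_t$ to a bound on a conditional
drift, as in \cite{Lacker,LLF}. Fix $k\leq N$, and let $(\mathcal G_t)$ be the
filtration generated by $X^1,\dots,X^k$. From now on, a hat denotes the optional
projection on this filtration, so that $\hat\xi_t=\E[\xi_t|\mathcal G_t]$. Put
$a^i_t=\nabla\psi_t(\bX_t;X^i_t)$, where the gradient acts on the last variable.
By L\'evy's criterion, the innovation processes
\[
B^i_t=W^i_t-\frac1{\sqrt2}\int_0^t(a^i_s-\hat a^i_s)\dd s,\qquad i\leq k,
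\]
are independent $(\mathcal G_t)$-Brownian motions, and
\begin{equation}\label{eq:projected}
\dd X^i_t=\bigl(b_t(X^i_t)-\hat a^i_t\bigr)\dd t+\sqrt2\dd B^i_t.
\end{equation}

\begin{lem}\label{lem:drift}
If $\E|\hat a^i_t|^2\leq\varepsilon$ for all $t>0$ and $i\leq k$, then
\[
\sup_{t\geq0}\mathcal D^{N,k}_t\leq Ck\varepsilon,\qquad
H\bigl(m^{N,k}_{[0,T]}\big|m_{[0,T]}^{\otimes k}\bigr)\leq\frac{Tk\varepsilon}4.
\]
\end{lem}

\begin{proof}
The second bound follows from \eqref{eq:projected} and Girsanov's theorem. Couple
each $X^i$ with the solution of \eqref{eq:mf} started at $X^i_0$ and driven by
$B^i$. Gr\"onwall's lemma gives
$W_2^2(m^{N,k}_t,m_t^{\otimes k})\leq Ce^{Ct}k\varepsilon$. These two estimates
cover $t\leq t_*$.

The flow $m^{N,k}_t$ solves the Fokker--Planck equation whose $i$th drift is
$b_t(x^i)-\E[\hat a^i_t\,|\,X^j_t=x^j,\ j\leq k]$. By \eqref{eq:production},
Jensen's inequality and Proposition~\ref{prop:flow}(ii), the entropy
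$H_t=H(m^{N,k}_t|m_t^{\otimes k})$ satisfies
\[
H_t+c\int_s^tH_r\dd r\leq H_s+\tfrac12k\varepsilon(t-s),\qquad t\geq s\geq t_*.
\]
Hence $H_t\leq Ck\varepsilon$. Talagrand's inequality gives the same bound for
$W_2^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}\label{sec:global}

\paragraph{Tilting the law.}
Fix $\tau>0$ and a Lipschitz function $g:\R^{dN}\to(0,1]$ with $\inf g>0$. Set
\[
J=-\log\E g(\bX_\tau),\qquad\dd\mathbb Q=e^Jg(\bX_\tau)\dd\mathbb P.
\]
Under $\mathbb Q$, the process $\bX$ has the additional drift
$\alpha_t=2\nabla\log P^N_{\tau-t}g(\bX_t)$ on $[0,\tau]$, which is bounded by
\eqref{eq:grad}. Let $\nu_t$ be the law of $\bX_t$ under $\mathbb Q$, and write
$H_t=H(\nu_t|m_t^{\otimes N})$ and $I_t=I(\nu_t|m_t^{\otimes N})$. By Girsanov's
theorem,
\begin{equation}\label{eq:cost}
H_0+\frac14\int_0^\tau\EQ|\alpha_t|^2\dd t=H(\mathbb Q|\mathbb P)\leq J.
\end{equation}
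We will find $t_1$, $\kappa$, $N_0$ and $C$, independent of $\tau$ and $g$, such
that for $N\geq N_0$,
\begin{equation}\label{eq:claim}
H_\tau\leq C(1+J)\qquad\text{if }\tau\leq t_1\text{ or }J\leq\kappa N.
\end{equation}

We omit the argument $\bX_t$ from $\psi_t$, $\ell_t$ and $w$. By
\eqref{eq:production},
\begin{equation}\label{eq:H}
H_t+\frac12\int_s^tI_r\dd r
\leq H_s+\int_s^t\EQ\bigl[N\ell_r^2+|\alpha_r|^2\bigr]\dd r,
\qquad s\leq t\leq\tau.
\end{equation}
With \eqref{eq:ell-entropy}, \eqref{eq:cost} and Gr\"onwall's lemma, this gives
\begin{equation}\label{eq:finite}
H_t\leq Ce^{Ct}(1+J).
\end{equation}
This settles the case $\tau\leq t_1$, for any fixed $t_1$. We now suppose that
$t_1\leq t\leq\tau$ and $J\leq\kappa N$.

\paragraph{The corrector.}
Let $\delta\in(0,1)$, to be fixed below, and take $e_1,\dots,e_n$ from
Lemma~\ref{lem:modes}. Constants that depend on $\delta$ are written $C_\delta$.
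Define
\[
u_t=\mu_{\bX_t}-m_t,\qquad U_j=\la e_j,u_t\ra,\qquad
\Phi_t=\sum_{j=1}^n\frac{U_j^2}{2\lambda_j},\qquad
\varphi=\sum_{j=1}^n\frac{U_j}{\lambda_j}e_j.
\]
Under $\mathbb Q$, the drift of $U_j$ is
\[
\la-\mathcal Ae_j+(\beta_t-\nabla\psi_t)\cdot\nabla e_j,u_t\ra
-\la\nabla e_j\cdot\nabla\psi_t,m_t\ra
+\frac1N\sum_i\nabla e_j(X^i_t)\cdot\alpha^i_t.
\]
Multiply by $U_j/\lambda_j$ and sum over $j$. Since
$\la\nabla\varphi\cdot\nabla\psi_t,m_t\ra=\la\Pi_t\psi_t,u_t\ra$, the first two
terms produce $-|U|^2-\la\psi_t,u_t\ra+\la f,u_t\ra$, where $f=f_1+f_2$ and
\[
f_1=\psi_t-\Pi_t\psi_t+\sum_jU_j(e_j-\lambda_j^{-1}\mathcal Ae_j),\qquad
f_2=(\beta_t-\nabla\psi_t)\cdot\nabla\varphi.
\]
The third term produces at most $\frac12|U|^2+C_\delta|\alpha_t|^2/N$, and the
It\^o correction is at most $C_\delta/N$. Lemma~\ref{lem:coco} gives
$\la\psi_t,u_t\ra\geq\ell_t^2/M$. Therefore
\begin{equation}\label{eq:Phi}
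\frac{\dd}{\dd t}N\EQ\Phi_t
\leq-N\EQ\Bigl[\frac{|U|^2}2+\frac{\ell_t^2}M\Bigr]
+N\EQ\la f,u_t\ra+C_\delta\bigl(1+\EQ|\alpha_t|^2\bigr).
\end{equation}

\paragraph{Size of the error.}
Put $\Theta^2=\ell_t^2+|U|^2$. Lemma~\ref{lem:modes} and the identity
$\beta_t-\nabla\psi_t=D_mF(m_\infty,\cdot)-D_mF(\mu_{\bX_t},\cdot)$ give, for
$t\geq t_\delta$,
\[
\|f_1\|_2\leq\sqrt2\,\delta\Theta,\qquad\Lip f_1\leq C_\delta\Theta,\qquad
\sup|f_2|\leq C_\delta w\Theta.
\]
For any $\mu\in\mathcal P_2(\R^d)$ we have
$\|f_1\|_{L^2(\mu)}\leq\|f_1\|_2+W_2(\mu,m_\infty)\Lip f_1$. So if
$W_2(m_t,m_\infty)\leq\eta$, the norms of $f$ in $L^2(\mu_{\bX_t})$ and in
$L^2(m_t)$ are both at most $(\sqrt2\,\delta+C_\delta(w+\eta))\Theta$.

Choose $\eta=\eta(\delta)\leq1$ so that this bound is at most $2\delta\Theta$
when $w\leq\eta$. Take $\kappa$, $t_\eta$ and $N_0\geq N_\eta$ from
Lemma~\ref{lem:apriori}. Choose $t_1\geq\max(t_*,t_0,t_\delta,t_\eta)$ such that
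$W_2(m_t,m_\infty)\leq\eta$ for $t\geq t_1$. Since $\Theta\leq C_\delta(1+w)$,
\[
\la f^2,\mu_{\bX_t}+m_t\ra\leq8\delta^2\Theta^2+C_\delta(1+w^4)\1_{w>\eta}.
\]
As $\mathbb Q\leq e^{\kappa N}\mathbb P$, the estimate \eqref{eq:deviation}
yields
\begin{equation}\label{eq:f2}
N\EQ\la f^2,\mu_{\bX_t}+m_t\ra\leq8\delta^2N\EQ\Theta^2+C_\delta,\qquad
\EQ w^4\leq C_\delta.
\end{equation}

\paragraph{Absorbing the error in the Fisher information.}
For probability densities $\nu$ and $m$, write
$\nu-m=(\sqrt\nu-\sqrt m)(\sqrt\nu+\sqrt m)$, and recall that
$\int(\sqrt\nu-\sqrt m)^2\leq H(\nu|m)$. The Cauchy--Schwarz inequality and
Proposition~\ref{prop:flow}(ii) give
\begin{equation}\label{eq:hellinger}
\la\phi,\nu-m_t\ra^2\leq CI(\nu|m_t)\la\phi^2,\nu+m_t\ra.
\end{equation}

Let $f^i$ be the function $f$ computed after replacing $X^i_t$ by $0$. This
replacement changes $\nabla\psi_t$ by at most $M|X^i_t|/N$ and $U$ by at most
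$C_\delta/N$. Moreover $|U|\leq C_\delta$, and
$|(\psi-\Pi_t\psi)(y)|\leq C_\delta(1+|y|)\Lip\psi$ for every $\psi$. Hence
\[
|f(y)-f^i(y)|\leq\frac{C_\delta}N(1+w+|X^i_t|)(1+|y|).
\]
Both $|(f-f^i)(X^i_t)|$ and $\|f-f^i\|_{L^2(m_t)}$ are thus bounded by
$r_i=C_\delta(1+w+|X^i_t|)^2/N$. These numbers satisfy
$\sum_ir_i\leq C_\delta(1+w^2)$, and so $\sum_ir_i^2\leq C_\delta(1+w^4)$.

Let $\nu^i$ be the conditional law of $X^i_t$ given $(X^j_t)_{j\neq i}$ under
$\mathbb Q$. Then $\sum_i\EQ I(\nu^i|m_t)=I_t$. Since $f^i$ does not depend on
$X^i_t$, we obtain from \eqref{eq:hellinger} and \eqref{eq:f2} that
\begin{align}
N\EQ\la f,u_t\ra
&\leq\sum_i\EQ\la f^i,\nu^i-m_t\ra+C_\delta\notag\\
&\leq CI_t^{1/2}\Bigl(\sum_i\EQ\bigl[f^i(X^i_t)^2+\la(f^i)^2,m_t\ra\bigr]
\Bigr)^{1/2}+C_\delta\notag\\
&\leq CI_t^{1/2}\bigl(16\delta^2N\EQ\Theta^2+C_\delta\bigr)^{1/2}+C_\delta
\notag\\
&\leq C_0\delta\bigl(I_t+N\EQ\Theta^2\bigr)+C_\delta.\label{eq:absorb}
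\end{align}
Here $C_0$ depends only on the constant in Proposition~\ref{prop:flow}(ii), and
not on $\delta$.

\paragraph{The Lyapunov function.}
Fix $\delta$ with $2MC_0\delta\leq\frac14\min(1,M)$, and set
$\mathcal L_t=H_t+2MN\EQ\Phi_t$. Combine \eqref{eq:H}, \eqref{eq:Phi} and
\eqref{eq:absorb}. The resulting coefficient of $N\EQ\ell_t^2$ is negative, and
we drop this term. For $t_1\leq s\leq t\leq\tau$, we get
\[
\mathcal L_t+\int_s^t\Bigl(\frac{I_r}4+\frac{MN}2\EQ|U|^2\Bigr)\dd r
\leq\mathcal L_s+C\int_s^t\bigl(1+\EQ|\alpha_r|^2\bigr)\dd r.
\]
The integrand on the left is at least $c\mathcal L_r$, by
Proposition~\ref{prop:flow}(ii) and $\Phi_r\leq|U|^2/(4\rho)$. With
\eqref{eq:cost}, it follows that $\mathcal L_\tau\leq\mathcal L_{t_1}+C(1+J)$.

Under $m_t^{\otimes N}$, each $U_j$ is a centered average of bounded independent
variables. So \eqref{eq:ell-entropy} also holds with $|U|$ in place of $\ell_t$.
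Then \eqref{eq:finite} gives $\mathcal L_{t_1}\leq C(1+J)$, and \eqref{eq:claim}
is proved.

\paragraph{Conclusion.}
Let $A\subset\R^{dN}$ be a Borel set with $m^N_\tau(A)>0$. Suppose first that
$\tau\leq t_1$ or $m^N_\tau(A)>e^{-\kappa N}$. Let $g\to\1_A$ in $L^1(m^N_\tau)$
in \eqref{eq:claim}. By lower semicontinuity,
\[
-\log m_\tau^{\otimes N}(A)
\leq H\bigl(m^N_\tau(\,\cdot\,|A)\big|m_\tau^{\otimes N}\bigr)
\leq C\bigl(1-\log m^N_\tau(A)\bigr).
\]
In the remaining case, $\tau>t_1$ and $m^N_\tau(A)\leq e^{-\kappa N}$. Then
\eqref{eq:apriori} and the bound $\la1/h_\tau,m_\infty\ra\leq C$ give
\[
m^N_\tau(A)\leq e^{CN}m_\infty^{\otimes N}(A)^{1/2}
\leq e^{C'N}m_\tau^{\otimes N}(A)^{1/4}
\leq m^N_\tau(A)^{-C'/\kappa}\,m_\tau^{\otimes N}(A)^{1/4}.
\]
In both cases, $m^N_\tau(A)\leq Cm_\tau^{\otimes N}(A)^\theta$, for some
$\theta\in(0,1)$ independent of $A$, $\tau$ and $N$.

Apply this to $A=\{\dd m^N_\tau/\dd m_\tau^{\otimes N}>r\}$, for which
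$m^N_\tau(A)\geq rm_\tau^{\otimes N}(A)$. We obtain
$m_\tau^{\otimes N}(A)\leq(C/r)^{1/(1-\theta)}$. This proves \eqref{eq:Lp} for
$1<p<1/(1-\theta)$.

In particular $H(m^N_t|m_t^{\otimes N})\leq C$. By \eqref{eq:ell-entropy},
$\E|\hat a^i_t|^2\leq\E\ell_t(\bX_t)^2\leq C/N$. Lemma~\ref{lem:drift} now gives
\eqref{eq:k/N}. \qed

\subsection{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We now also assume \eqref{eq:second}, and take $N\geq N_0$. By
Lemma~\ref{lem:drift}, it suffices to prove
\begin{equation}\label{eq:goal}
\E|\hat a^i_t|^2\leq Ck/N^2,\qquad t>0,\ i\leq k.
\end{equation}

\paragraph{The averaged kernel.}
Replace $K(m;x,y)$ by $K(m;x,y)-K(m;x,0)-K(m;0,y)+K(m;0,0)$. This preserves
\eqref{eq:second}, and makes $K$ vanish when $x=0$ or $y=0$. Let $\nu$ and $\nu'$
be finitely supported probability measures. Apply \eqref{eq:second} to
$(1-\varepsilon)m+\varepsilon\nu$ and $(1-\varepsilon)m+\varepsilon\nu'$, and let
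$\varepsilon\to0$. From \eqref{eq:lip} and Lemma~\ref{lem:coco} we get
\[
|\la\nabla_xK(m;x,\cdot),\nu'-\nu\ra|\leq MW_1(\nu,\nu'),\qquad
\la K(m;\cdot,\cdot),(\nu'-\nu)^{\otimes2}\ra\geq0.
\]
So $\nabla_xK$ is $M$-Lipschitz in $y$. Since mass placed at the origin does not
contribute, $K(m;\cdot,\cdot)$ is positive semidefinite. These properties pass to
the averaged kernel
\[
K_t(x,y)=\E K(\mu_\bY;x,y),\qquad\bY\sim m_t^{\otimes N}.
\]
We linearize with $K_t$, because its distance to $K(m_t;\cdot,\cdot)$ is only
controlled by $\E W_1(\mu_\bY,m_t)$, which suffers from the dimension. Write
$K_tu(z)=\la K_t(z,\cdot),u\ra$. For $z\in\R^d$, a bounded vector field $v$, and
$u=\mu_\bx-m_t$, define the remainders
\begin{align*}
R_t(\bx;z)&=\nabla\psi_t(\bx;z)-\nabla K_tu(z),\\
\mathcal R_t(\bx;v)&=\la v\cdot\nabla\psi_t(\bx;\cdot),\mu_\bx\ra
-\la v\cdot\nabla K_tu,m_t\ra.
\end{align*}

\begin{lem}\label{lem:remainder}
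For $\bY\sim m_t^{\otimes N}$ and $q\geq2$,
\[
\|R_t(\bY;Y^1)\|_{L^q}\leq\frac CN,\qquad
\|\mathcal R_t(\bY;v)\|_{L^q}\leq\frac CN\|v\|_{L^{2q}(m_t)}.
\]
\end{lem}

\begin{proof}
Let $\bY'$ and $\bY''$ be obtained from $\bY$ by replacing $Y^1$ with independent
copies $Z$ and $Z'$ respectively. Fix $z\in\R^d$. By \eqref{eq:second},
\[
\E R_t(\bY;z)=\int_0^1\E\bigl\la\nabla_xK\bigl((1-s)m_t+s\mu_\bY;z,\cdot\bigr),
\delta_{Y^1}-\delta_Z\bigr\ra\dd s.
\]
Exchanging $Y^1$ and $Z$, as in Lemma~\ref{lem:sampling}, gives
$|\E R_t(\bY;z)|\leq M'\Var(m_t)/N$.

To bound the fluctuations, let
$G(\mu)=\nabla_xK(\mu;z,Z)-\nabla_xK(\mu;z,Y^1)$. This map is
$M'|Z-Y^1|$-Lipschitz for $W_1$. By the definition of $K_t$,
\[
N\bigl(R_t(\bY';z)-R_t(\bY;z)\bigr)
=\int_0^1G\bigl((1-s)\mu_\bY+s\mu_{\bY'}\bigr)\dd s-\E[G(\mu_{\bY''})|Y^1,Z].
\]
The integral differs from $G(\mu_{\bY''})$ by at most $C/N$ in $L^q$. Apply
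\eqref{eq:conc} to $\bY''$, conditionally on $(Y^1,Z)$. This shows that the
right-hand side has $L^q$ norm at most $CN^{-1/2}$. By symmetry and Jensen's
inequality, each of the $N$ increments of the Doob martingale of $R_t(\bY;z)$
thus has $L^q$ norm at most $CN^{-3/2}$. By \eqref{eq:burk},
$\sup_z\|R_t(\bY;z)\|_{L^q}\leq C/N$. The first claim follows, because $\bY'$ is
independent of $Y^1$ and
$|R_t(\bY;Y^1)-R_t(\bY';Y^1)|\leq2M|Y^1-Z|/N$.

For the second claim, put $\omega(x,y)=v(x)\cdot\nabla_xK_t(x,y)$, so that
$|\omega(x,y)|\leq M|v(x)||y|$. Let $\omega^\circ$ be $\omega$ centered in each
variable under $m_t$. Then
\[
\mathcal R_t(\bY;v)=\frac1N\sum_iv(Y^i)\cdot R_t(\bY;Y^i)
+\frac1{N^2}\sum_{i,j}\omega^\circ(Y^i,Y^j).
\]
The first term and the diagonal part of the second obey the stated bound by
H\"older's inequality. For the sum over $i<j$, apply \eqref{eq:burk} in $j$ and
then in $i$. Its $L^q$ norm is at most
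$CN\|\omega^\circ(Y^1,Y^2)\|_{L^q}\leq CN\|v\|_{L^{2q}(m_t)}$. The sum over $i>j$
is treated in the same way.
\end{proof}

\paragraph{Transfer to the particle system.}
Let $p'$ be the exponent conjugate to $p$ in \eqref{eq:Lp}, and fix $q=4p'$. By
H\"older's inequality, $\|G(\bX_t)\|_{L^r}\leq C\|G\|_{L^{rp'}(m_t^{\otimes N})}$
for every $G$ and $r\geq1$. We apply this to Lemma~\ref{lem:remainder}, to
\eqref{eq:burk} and to the exponential moment of $N\ell_t^2$. With
$u_t=\mu_{\bX_t}-m_t$, we obtain, uniformly in $t$,
\begin{equation}\label{eq:transfer}
\begin{gathered}
\|R_t(\bX_t;X^i_t)\|_{L^2}\leq\frac CN,\qquad
\|\mathcal R_t(\bX_t;v)\|_{L^2}\leq\frac CN\|v\|_{L^q(m_t)},\\
\|a^i_t\|_{L^4}\leq\frac C{\sqrt N},\qquad
\|\la\phi,u_t\ra\|_{L^4}\leq\frac C{\sqrt N}\|\phi\|_{L^q(m_t)},\qquad
\|v(X^i_t)\|_{L^2}\leq C\|v\|_{L^q(m_t)}.
\end{gathered}
\end{equation}

\paragraph{The filtering equation.}
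Since $b_t$ is Lipschitz, $(\mathcal G_t)$ is generated by $X^1_0,\dots,X^k_0$
and the observation processes $W^i_t-2^{-1/2}\int_0^ta^i_s\dd s$, $i\leq k$. Let
$\dd S_s=\gamma_s\dd s+\sum_{i=1}^N\sigma^i_s\cdot\dd W^i_s$ be an It\^o process
such that $S$, $\gamma$ and $\sigma$ have bounded fourth moments on $[0,t]$. The
Fujisaki--Kallianpur--Kunita theorem \cite{FKK}, \cite[Chapter~8]{LS}, applied
conditionally on $\mathcal G_0$, states that
\begin{equation}\label{eq:fkk}
\hat S_t=\hat S_0+\int_0^t\hat\gamma_s\dd s+\sum_{i=1}^k\int_0^t
\Bigl(\hat\sigma^i_s-\frac1{\sqrt2}\Cov(S_s,a^i_s|\mathcal G_s)\Bigr)
\cdot\dd B^i_s.
\end{equation}

Let $\hat u_t$ be the conditional mean of the signed measure $u_t$, and put
$\chi_t=K_t\hat u_t$. Fix $t>0$. For Lipschitz $\phi$, define the random linear
form
\[
\zeta(\phi)=\la\phi,\hat u_t\ra+\int_0^t\Gamma_{s,t}(\phi,\chi_s)\dd s.
\]
We claim that, for deterministic $\phi$,
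\begin{equation}\label{eq:zeta}
\E\zeta(\phi)^2\leq C\frac k{N^2}\|\phi\|_{W^{1,q}(m_t)}^2.
\end{equation}
Let $\phi_s=P_{s,t}\phi-\la\phi,m_t\ra$ and $n_s=\|\phi_s\|_{W^{1,q}(m_s)}$. The
drift $b$ is Lipschitz in space and H\"older continuous in time. So $\phi_s$ is a
classical solution of the backward equation for $s<t$, and its gradient is
bounded. By It\^o's formula, $S_s=\la\phi_s,u_s\ra=\la\phi_s,\mu_{\bX_s}\ra$ has
coefficients
\[
\gamma_s=-\la\nabla\phi_s\cdot\nabla K_su_s,m_s\ra
-\mathcal R_s(\bX_s;\nabla\phi_s),\qquad
\sigma^i_s=\frac{\sqrt2}N\nabla\phi_s(X^i_s).
\]
The first term of $\gamma_s$ has conditional mean $-\Gamma_{s,t}(\phi,\chi_s)$.
By \eqref{eq:fkk}, $\zeta(\phi)$ is therefore the sum of three terms.
\begin{itemize}
\item The initial value $\hat S_0=\frac1N\sum_{i\leq k}\phi_0(X^i_0)$ has $L^2$
norm at most $\sqrt k\,n_0/N$.
\item The projected remainder has $L^2$ norm at most
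$\frac CN\int_0^tn_s\dd s$, by \eqref{eq:transfer}.
\item The stochastic integral has $L^2$ norm at most
$\frac{C\sqrt k}N(\int_0^tn_s^2\dd s)^{1/2}$. Indeed, by \eqref{eq:transfer},
each of its $k$ integrands has $L^2$ norm at most
$\|\sigma^i_s\|_{L^2}+2\|S_s\|_{L^4}\|a^i_s\|_{L^4}\leq Cn_s/N$.
\end{itemize}
Proposition~\ref{prop:flow}(iii) gives
$n_s\leq Ce^{-c(t-s)}\|\phi\|_{W^{1,q}(m_t)}$, and \eqref{eq:zeta} follows.

\paragraph{Testing against the conditional field.}
We want to evaluate $\zeta$ at the random function $\chi_t$. The kernel $K_t$ is
continuous and positive semidefinite. An orthonormal basis of its reproducing
kernel Hilbert space gives an expansion
$K_t(x,y)=\sum_l\theta_l(x)\theta_l(y)$, where
\[
\theta_l(0)=0,\qquad\sum_l|\theta_l(x)-\theta_l(y)|^2
=\la K_t,(\delta_x-\delta_y)^{\otimes2}\ra\leq M|x-y|^2.
\]
In particular $\sum_l\theta_l(x)^2\leq M|x|^2$, and
$\sum_l|\nabla\theta_l|^2\leq dM$ a.e. Apply \eqref{eq:zeta} to finite sums
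$\sum_l\epsilon_l\theta_l$ with independent random signs $\epsilon_l$, and
average over the signs. Khintchine's inequality gives
\[
\sum_l\E\zeta(\theta_l)^2\leq Ck/N^2.
\]

Put $c_l=\la\theta_l,\hat u_t\ra$. Then $\chi_t=\sum_lc_l\theta_l$,
$\la\chi_t,\hat u_t\ra=\sum_lc_l^2$ and $(\Lip\chi_t)^2\leq M\sum_lc_l^2$. The
partial sums of $\chi_t$ are uniformly Lipschitz and converge pointwise. By
dominated convergence and \eqref{eq:grad},
\[
\zeta(\chi_t)=\sum_lc_l\zeta(\theta_l)
\leq\frac12\sum_lc_l^2+\frac12\sum_l\zeta(\theta_l)^2.
\]
Inserting the definition of $\zeta$ and taking expectations, we find
\[
\frac1{2M}\E(\Lip\chi_t)^2+\int_0^t\E\Gamma_{s,t}(\chi_t,\chi_s)\dd s
\leq C\frac k{N^2}.
\]

\paragraph{Conclusion.}
The last inequality holds for every $t>0$. The function $\E(\Lip\chi_t)^2$ is
locally bounded, being at most $M^2\E W_1^2(\mu_{\bX_t},m_t)$.
Lemma~\ref{lem:volterra} therefore gives $\sup_t\E(\Lip\chi_t)^2\leq Ck/N^2$. For
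$i\leq k$, the position $X^i_t$ is $\mathcal G_t$-measurable, so
\[
\hat a^i_t=\nabla\chi_t(X^i_t)+\E[R_t(\bX_t;X^i_t)|\mathcal G_t].
\]
With \eqref{eq:transfer}, this proves \eqref{eq:goal} and the theorem. \qed

\appendix

\section{Proof of Proposition~\ref{prop:tails}}\label{sec:tails}

In this example, a particle that starts far away descends along an unstable ridge
of the potential. A force of order $N^{-1/2}$ biases the side on which it falls.

\paragraph{Construction.}
Fix an integer $\Lambda>2(q+1)/\varepsilon$. Let $\omega\in C_c^\infty(\R)$ be
even, with $\omega(v)=-(\Lambda+1)v^2/2$ on $[-1,1]$. For $z=(x,y)\in\R^2$, set
$r(x)=(1+x^2)^{1/4}$ and
\[
V(z)=\frac{|z|^2}2+r(x)^2\omega\Bigl(\frac y{r(x)}\Bigr),\qquad
F(m)=\la V,m\ra+G(\la y,m\ra),\qquad G'(v)=\min(v_+,1).
\]
Direct differentiation shows that $\nabla^2V$ and $\partial_xV-x$ are bounded,
and that
\[
|\partial_yV|\leq C|y|,\qquad
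\partial_yV=-\Lambda y\ \text{ if }|y|\leq r(x),\qquad
z\cdot\nabla V\geq\tfrac12|z|^2-C.
\]
The last inequality and the Hessian bound imply an LSI for the law proportional
to $e^{-V}$ \cite{CGW}. Each $\hat m$ is obtained by adding a $1$-Lipschitz
function to $V$, so these measures satisfy a uniform LSI \cite{AS}. Thus
\eqref{eq:convex}--\eqref{eq:lsi} hold.

Under $m_0$, let $x$ and $y$ be independent, with $y$ uniform on $[-1,1]$. Let
$x$ be uniform on $[4^j,4^j+1]$ with probability $p_j\propto4^{-(q+1)j}$,
$j\geq1$. This law belongs to $\mathcal P_q$ and has a bounded density. By
symmetry in $y$, $m_t$ is the law of the \emph{free} diffusion, whose drift is
$-\nabla V$. The particles feel the additional drift $-G'(\bar y_s)$ in the $y$
direction, where $\bar y_s=\frac1N\sum_iy^i_s$.

\paragraph{A test function.}
Take $j$ large, and put $R=2^j$, $t=\log R$ and $N=R^\Lambda$. The constants
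below do not depend on $j$. Let $\chi$ be smooth, equal to $1$ on $[2/3,3/2]$ and
supported in $[1/2,2]$. Define
\[
\sigma(y)=e^{-\Lambda y^2/2},\qquad\Sigma(y)=\int_0^y\sigma,\qquad
f(x,y)=\chi(x/R)\Sigma(y).
\]
Let $(x_s,y_s)$ be either the free diffusion or the first particle, and let
$A=\{x_0\in[R^2,R^2+1]\}$. The difference $x_s-e^{-s}x_0$ is the sum of a bounded
variable and a centered Gaussian variable of variance at most $1$. Hence
$\mathbb P(A,\,x_s<R/2)\leq Ce^{-cR}$ for $s\leq t$. For the same reason,
$\chi(x_t/R)=\1_A$ and $\chi'(x_t/R)=0$ outside an event of probability
$Ce^{-cR}$.

The free generator $\mathcal L$ satisfies
\[
\mathcal L\Sigma=-(\partial_yV+\Lambda y)\sigma,\qquad
\mathcal L\sigma+\Lambda\sigma=-(\partial_yV+\Lambda y)\sigma'.
\]
Both right-hand sides are bounded, and are $O(e^{-cR})$ when $x\geq R/2$. By
It\^o's formula, $\E[\1_A\sigma(y_t)]\leq e^{-\Lambda t}+Ce^{-cR}$ for the free
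diffusion. Since $f$ is odd in $y$ and $\sigma^2\leq\sigma$,
\begin{equation}\label{eq:free}
\la f,m_t\ra=0,\qquad\la|\nabla f|^2,m_t\ra\leq C/N.
\end{equation}
For the first particle, It\^o's formula gives instead
\begin{equation}\label{eq:biased}
\la f,m^{N,1}_t\ra
=-\int_0^t\E\bigl[\1_AG'(\bar y_s)\sigma(y^1_s)\bigr]\dd s+O(e^{-cR}).
\end{equation}

\paragraph{Lower bound on the bias.}
Condition on $(x^i_0)_{i\leq N}$, and couple the particles synchronously with
free diffusions $(\tilde x^i,\tilde y^i)$. For $s\leq1$, the increments
$\tilde y^i_s-y^i_0$ are independent and centered, with variance at most $Cs$.
Also $|y^i_s-\tilde y^i_s|\leq C\int_0^s|\bar y_u|\dd u$. By Gr\"onwall's lemma,
the conditional $L^2$ norms of $\bar y_s-\bar y_0$ and of $y^1_s-y^1_0$ are at
most $C\sqrt{s/N}$ and $C\sqrt s$ respectively. The conditional mean of
$G'(\bar y_s)\sigma(y^1_s)$ is therefore at least
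\[
e^{-\Lambda/2}\E(\bar y_0)_+-C\sqrt{s/N}\geq(c-C\sqrt s)N^{-1/2}.
\]
The integrand in \eqref{eq:biased} is nonnegative, so we may keep only a short
initial interval. This gives
$|\la f,m^{N,1}_t\ra|\geq cp_jN^{-1/2}-Ce^{-cR}$.

\paragraph{Conclusion.}
Let $D=W_2(m^{N,1}_t,m_t)$. The Hessian of $f$ is bounded uniformly in $j$.
Taylor's formula under an optimal coupling and \eqref{eq:free} give
\[
|\la f,m^{N,1}_t\ra|\leq CN^{-1/2}D+CD^2\leq C(N^{-1}+D^2).
\]
Since $p_j=cN^{-2(q+1)/\Lambda}$ and $2(q+1)/\Lambda<\varepsilon<1/2$, we get
$D^2\geq N^{-1/2-\varepsilon}$ for all large $j$. By exchangeability,
$W_2^2(m^N_t,m_t^{\otimes N})\geq ND^2$. \qed

\begin{thebibliography}{99}\small

\bibitem{AS} S.~Aida and I.~Shigekawa. Logarithmic Sobolev inequalities and
spectral gaps: perturbation theory. \emph{J. Funct. Anal.} 126, 1994.

\bibitem{AL} M.~Arnese and D.~Lacker. Sharp propagation of chaos for mean field
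Langevin dynamics, control, and games. arXiv:2603.10988.

\bibitem{BH} J.-B.~Baillon and G.~Haddad. Quelques propri\'et\'es des
op\'erateurs angle-born\'es et $n$-cycliquement monotones. \emph{Israel J. Math.}
26, 1977.

\bibitem{Bakry} D.~Bakry. L'hypercontractivit\'e et son utilisation en th\'eorie
des semigroupes. In \emph{Lecture Notes in Math.} 1581. Springer, 1994.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of
Markov Diffusion Operators}. Springer, 2014.

\bibitem{CGW} P.~Cattiaux, A.~Guillin and L.~Wu. A note on Talagrand's
transportation inequality and logarithmic Sobolev inequality. \emph{Probab.
Theory Related Fields} 148, 2010.

\bibitem{CRW} F.~Chen, Z.~Ren and S.~Wang. Uniform-in-time propagation of chaos
for mean field Langevin dynamics. arXiv:2212.03050.

\bibitem{CNZ} S.~Chewi, A.~Nitanda and M.~S.~Zhang. Uniform-in-$N$ log-Sobolev
inequality for the mean-field Langevin dynamics with convex energy.
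arXiv:2409.10440.

\bibitem{Chizat} L.~Chizat. Mean-field Langevin dynamics: exponential convergence
and annealing. arXiv:2202.01009.

\bibitem{DT} F.~Delarue and A.~Tse. Uniform in time weak propagation of chaos on
the torus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 61, 2025.

\bibitem{DGW} H.~Djellout, A.~Guillin and L.~Wu. Transportation cost-information
inequalities and applications to random dynamical systems and diffusions.
\emph{Ann. Probab.} 32, 2004.

\bibitem{FKK} M.~Fujisaki, G.~Kallianpur and H.~Kunita. Stochastic differential
equations for the non linear filtering problem. \emph{Osaka J. Math.} 9, 1972.

\bibitem{Glimm} J.~Glimm. Boson fields with nonlinear selfinteraction in two
dimensions. \emph{Comm. Math. Phys.} 8, 1968.

\bibitem{GLS} G.~Gripenberg, S.-O.~Londen and O.~Staffans. \emph{Volterra
Integral and Functional Equations}. Cambridge University Press, 1990.

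\bibitem{HRSS} K.~Hu, Z.~Ren, D.~\v Si\v ska and \L.~Szpruch. Mean-field Langevin
dynamics and energy landscape of neural networks. \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 57, 2021.

\bibitem{Lacker} D.~Lacker. Hierarchies, entropy, and quantitative propagation of
chaos for mean field diffusions. \emph{Probab. Math. Phys.} 4, 2023.

\bibitem{LLF} D.~Lacker and L.~Le~Flem. Sharp uniform-in-time propagation of
chaos. \emph{Probab. Theory Related Fields} 187, 2023.

\bibitem{LS} R.~S.~Liptser and A.~N.~Shiryaev. \emph{Statistics of Random
Processes I}. Second edition, Springer, 2001.

\bibitem{MRW} P.~Monmarch\'e, Z.~Ren and S.~Wang. Time-uniform log-Sobolev
inequalities and applications to propagation of chaos. arXiv:2401.07966.

\bibitem{Nitanda} A.~Nitanda. Improved particle approximation error for mean
field neural networks. In \emph{NeurIPS}, 2024.

\bibitem{NWS} A.~Nitanda, D.~Wu and T.~Suzuki. Convex analysis of the mean field
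Langevin dynamics. In \emph{AISTATS}, 2022.

\bibitem{RW} Z.~Ren and S.~Wang. Size of chaos for Gibbs measures of mean field
interacting diffusions. arXiv:2411.14236.

\bibitem{SNW} T.~Suzuki, A.~Nitanda and D.~Wu. Uniform-in-time propagation of
chaos for the mean-field gradient Langevin dynamics. In \emph{ICLR}, 2023.

\bibitem{FYWang} F.-Y.~Wang. \emph{Harnack Inequalities for Stochastic Partial
Differential Equations}. Springer, 2013.

\bibitem{WangLSI} S.~Wang. Uniform log-Sobolev inequalities for mean field
particles with flat-convex energy. arXiv:2408.03283.

\bibitem{WangLarge} S.~Wang. Large-scale concentration and relaxation for
mean-field Langevin particle systems. arXiv:2508.16428.

\bibitem{Zhang} M.~S.~Zhang. Sharp propagation of chaos in R\'enyi divergence.
arXiv:2601.10076.

\end{thebibliography}

\end{document}
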